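\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\begin{document}

\title[Sasakian Smale-Barden manifolds with $\bt\geq 2$]{Sasakian structures on Smale-Barden manifolds with $\bt\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
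Let $M$ be a Smale-Barden manifold with Barden invariant $0$ or $\infty$. Let $\bt$ be the largest number of different powers of one prime which occur as orders of cyclic summands of $H_2(M,\ZZ)$. We prove that if $\bt\leq 2$, then $M$ is Sasakian as soon as $b_2(M)$ exceeds an absolute constant. For arbitrary $\bt$, it suffices that $b_2(M)$ exceeds a power, depending only on $\bt$, of the logarithm of the largest multiplicity of a finite cyclic summand. Neither bound depends on the number of primes. As a tool, we show that the $(-1)$-curves on a very general blow-up of the plane have normal crossings.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\eta)$ be a closed co-oriented contact manifold with Reeb field $\xi$. A complex structure on $\ker\eta$ compatible with $d\eta$ determines a metric on $M$ and an almost complex structure on the cone $M\times\mathbb{R}_+$. The structure is called \emph{K-contact} if $\xi$ is Killing, and \emph{Sasakian} if the almost complex structure on the cone is integrable.

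A \emph{Smale-Barden manifold} is a closed simply connected $5$-manifold. By \cite{B,S}, it is determined by the group
$$
H_2(M,\ZZ)=\ZZ^k\oplus\Big(\bigoplus_{p,i}\ZZ_{p^i}^{c(p^i)}\Big),\qquad k=b_2(M),
$$
and by the Barden invariant $i(M)$, which records $w_2(M)$. If $i(M)\in\{0,\infty\}$, all the numbers $c(p^i)$ are even. Following \cite{MT,M1}, put
$$
t(p)=\#\{i\,|\,c(p^i)>0\},\qquad \bt(M)=\max_p t(p),\qquad \bc(M)=\max_{p,i}c(p^i).
$$

\begin{definition}
The manifold $M$ satisfies the \emph{condition G-K} if $i(M)\in\{0,\infty\}$, $\bt(M)\leq k+1$, and $t(2)\leq k$ when $i(M)=\infty$.
\end{definition}

Every K-contact Smale-Barden manifold satisfies this condition \cite[Corollary 10.2.11]{BG}. The classification problem asks for the converse.

\begin{question}[{\cite[Question 10.2.1]{BG}}]
Which Smale-Barden manifolds satisfying the condition G-K are Sasakian?
\end{question}

All of them are if $\bt=0$ \cite{BG}. Mu\~noz and Tralle \cite{MT} proved the same for $\bt=1$ and $k\geq1$. Further existence results for particular groups appear in \cite{CMST,G,MST}. In the other direction, there are Koll\'ar's obstructions for $k=0$ \cite{K}, and the K-contact non-Sasakian manifolds of Mu\~noz \cite{M2} and Mu\~noz and Rojo \cite{MR}, which have $k=2$ and $\bt=3$. These obstructions all come from letting many primes divide the order of the torsion, while $k$ stays fixed.

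Our first result shows that for $\bt=2$ there is no obstruction at all once $k$ exceeds a fixed number.

\begin{theorem}\label{thm:two}
There is an absolute constant $k_0$ such that every Smale-Barden manifold with $i(M)\in\{0,\infty\}$, $\bt(M)\leq2$ and $b_2(M)\geq k_0$ admits a semi-regular Sasakian structure.
\end{theorem}

The second result applies to every value of $\bt$.

\begin{theorem}\label{thm:all}
For each $t\geq1$ there is a constant $C(t)$ such that every Smale-Barden manifold with $i(M)\in\{0,\infty\}$, $\bt(M)=t$ and
$$
b_2(M)\geq\big(1+\log_2\bc(M)\big)^{C(t)}
$$
admits a semi-regular Sasakian structure.
\end{theorem}

The primes, their number and their exponents are unrestricted in both theorems. Within these ranges, being Sasakian, being K-contact and satisfying G-K are therefore equivalent. For fixed $t$ and large $k$, a manifold which satisfies G-K and is not Sasakian must have $\bc(M)\geq 2^{k^{1/C(t)}-1}$. For example, the manifold of \cite{M2} involves $N^2$ primes and has $\bc=18N^2+2$. It becomes Sasakian after connected sum with $(\log N)^{O(1)}$ copies of $S^2\times S^3$.

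We do not solve the whole classification problem. Our constants are very large, so we say nothing about small $k$. Also, we have not been able to remove the dependence on $\bc$ when $\bt\geq3$.

\begin{question}
Does Theorem \ref{thm:two} hold for each $\bt\geq3$, with $k_0$ depending only on $\bt$?
\end{question}

Let us explain the difficulty. For each prime $p$, the base of a quasi-regular Sasakian structure must contain at least $t(p)$ disjoint, homologically independent curves. By the Hodge index theorem, all but one of them have negative square. Thus one surface with small $b_2$ has to carry a great many rigid curves of prescribed genera. Their union must have normal crossings, and the orbifold fundamental group must be trivial. The theorem of Nori used in \cite{MT} does not apply to negative curves.

We obtain the curves by lifting $(-1)$-curves to a double cover. Finite covers are a known source of negative curves of positive genus, compare \cite{BH}. The normal crossings are provided by the following result.

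\begin{theorem}\label{thm:nc}
On the blow-up of $\CP^2$ at very general points, any two $(-1)$-curves intersect transversally, and no three of them have a common point.
\end{theorem}

The closest statement we know is the theorem of Ulmer and Urz\'ua \cite{UU} on the transversality of the multiples of a section of a very general elliptic surface.

Section \ref{sec:seifert} reduces the existence problem to configurations of rational curves. Section \ref{sec:nc} proves Theorem \ref{thm:nc}, and Section \ref{sec:pi} computes the fundamental groups. The last two sections construct curves of the required degrees. We use freely the basic theory of complex surfaces.

\section{Semi-regular Sasakian structures}\label{sec:seifert}

By a \emph{smooth orbifold} we mean a smooth projective surface $X$ with finitely many smooth connected \emph{isotropy curves} $D_\alpha$ and multiplicities $m_\alpha\geq2$. We require that $\bigcup D_\alpha$ has normal crossings, and that intersecting curves have coprime multiplicities. Any other curve is given multiplicity $1$.

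The group $\pi_1^{\orb}(X)$ is the quotient of $\pi_1(X-\bigcup D_\alpha)$ by the relations $\mu_\alpha^{m_\alpha}=1$, where $\mu_\alpha$ is a meridian of $D_\alpha$. If $X$ is simply connected, its abelianization is the cokernel of
\begin{equation}\label{eqn:H1}
H_2(X,\ZZ)\to\bigoplus\ZZ_{m_\alpha},\qquad x\mapsto(x\cdot D_\alpha).
\end{equation}
This map is onto if all the $D_\alpha$ are $(-1)$-curves, because those with $p\mid m_\alpha$ are disjoint.

A Sasakian structure is \emph{semi-regular} if it comes from a Seifert bundle over a smooth orbifold. We need the following consequence of \cite{K,MRT,MT}, whose ingredients are collected in \cite[Section 2]{MT}.

\begin{theorem}\label{thm:seifert}
Let $X$ be a smooth orbifold with $\pi_1^{\orb}(X)=1$, and let $m=\lcm(m_\alpha)$. Let $B$ be a divisor such that $c=B+\sum\frac1{m_\alpha}D_\alpha$ is ample and $mc$ is primitive. Then the Seifert bundle $\pi:M\to X$ with Chern class $c$ is a semi-regular Sasakian Smale-Barden manifold, with $i(M)\in\{0,\infty\}$ and
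$$
H_2(M,\ZZ)=\ZZ^{b_2(X)-1}\oplus\bigoplus\ZZ_{m_\alpha}^{2g(D_\alpha)},\qquad w_2(M)=\pi^*\Big(K_X+B+\sum D_\alpha\Big).
$$
The kernel of $\pi^*$ on $H^2(X,\ZZ_2)$ is spanned by the $D_\alpha$ with $m_\alpha$ even if there are any, and by $B+\sum D_\alpha$ otherwise.
\end{theorem}

The next lemma comes from Nori's work \cite{N}. In our conic bundles, every singular fiber consists of two $(-1)$-curves.

\begin{lemma}\label{lem:nori}
Let $Y$ be a smooth projective surface.
\begin{enumerate}
\item Let $C$ be a smooth connected component of positive square of a normal crossings curve $Z\subset Y$, where component means irreducible component. Then a meridian of $C$ is central in $\pi_1(Y-Z)$.
\item Let $Y$ be a smooth orbifold with isotropy locus $Z$ and with a conic bundle $Y\to\CP^1$. Assume that at most one smooth fiber lies in $Z$. If $\Phi$ is a smooth fiber transverse to $Z$, then $\pi_1(\Phi-Z)\to\pi_1^{\orb}(Y)$ is onto. A meridian of a smooth fiber contained in $Z$ is central in $\pi_1^{\orb}(Y)$.
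\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $T$ is a tubular neighbourhood of $C$, then $\pi_1(T-Z)\to\pi_1(Y-Z)$ is onto, by \cite[Section 2]{N}. The meridian is central in $\pi_1(T-Z)$.

(2) Away from finitely many points of $\CP^1$, the pair $(Y,Z)$ is a fiber bundle. So the image of $\pi_1(\Phi-Z)$ is normal, and the quotient is generated by the loops around all these points but one. We omit the point under the smooth fiber in $Z$, if there is one. Each remaining loop lifts to a meridian of any component of its fiber. That fiber has a component outside $Z$, or two components with coprime multiplicities. Hence the quotient is trivial. For the last claim, take $\Phi$ close to the given fiber and argue as in (1).
\end{proof}

\begin{proposition}\label{prop:cover}
Let $Y$ be a smooth orbifold with $\pi_1^{\orb}(Y)=1$, whose isotropy curves $C_\alpha$ are rational. Let $L$ be a divisor with $L^2>0$, $|2L|$ base point free, and $L\cdot C_\alpha\geq1$ for all $\alpha$. If
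\begin{equation}\label{eqn:bound}
k>2b_2(Y)+4L^2+2K_Y\cdot L+2,
\end{equation}
then both Smale-Barden manifolds with $i(M)\in\{0,\infty\}$ and
$$
H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus\ZZ_{m_\alpha}^{2(L\cdot C_\alpha-1)}
$$
admit semi-regular Sasakian structures.
\end{proposition}

\begin{proof}
Let $X\to Y$ be the double cover branched along a general $R\in|2L|$. The preimage $D_\alpha$ of $C_\alpha$ is a smooth connected curve of genus $L\cdot C_\alpha-1$, and we give it multiplicity $m_\alpha$. Let $\Gamma$ be the quotient of $\pi_1(Y-R-\bigcup C_\alpha)$ by the relations $\mu_\alpha^{m_\alpha}=\mu_R^2=1$. By Lemma \ref{lem:nori}(1), $\mu_R$ is central, and the quotient by it is $\pi_1^{\orb}(Y)=1$. So $\Gamma$ has order at most $2$, and its index two subgroup $\pi_1^{\orb}(X)$ is trivial. Counting Euler characteristics, we find that $b_2(X)$ is the right hand side of (\ref{eqn:bound}).

Blow up $n=k+1-b_2(X)\geq2$ points outside $\bigcup D_\alpha$, with exceptional curves $e_l$. Take a sufficiently ample $A$ on $X$ with $A\equiv K_X+\sum D_\alpha\pmod2$, and put
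$$
B=A-\delta e_1-e_2-\dots-e_n,\qquad\delta\in\{1,2\}.
$$
The class $c$ of Theorem \ref{thm:seifert} is ample. A prime $p\nmid m$ does not divide $mc$, whose coefficient at $e_2$ is $-m$. For $p\mid m$, the reduction of $mc$ modulo $p$ is a non-trivial combination of the $D_\alpha$ with $p\mid m_\alpha$. It is non-zero because (\ref{eqn:H1}) is onto. Thus $mc$ is primitive.

If $\delta=1$, then $w_2(M)=0$. If $\delta=2$, then $w_2(M)=\pi^*e_1$. This is non-zero, since in that case all elements of $\ker\pi^*$ have even coefficient at $e_1$.
\end{proof}

We shall apply this as follows. For each prime $p$ we choose pairwise disjoint smooth rational curves in $Y$. We divide them into sets $\cC(p^i)$ such that
\begin{equation}\label{eqn:goal}
\sum_{C\in\cC(p^i)}(L\cdot C-1)=\tfrac12c(p^i).
\end{equation}
A curve $C$ may serve for several primes. Its multiplicity is the product of the $p^i$ with $C\in\cC(p^i)$. Then intersecting curves have coprime multiplicities, and Proposition \ref{prop:cover} produces the required torsion. It remains to ensure normal crossings and $\pi_1^{\orb}(Y)=1$.

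\section{Exceptional curves on very general blow-ups}\label{sec:nc}

Let $Y$ be the blow-up of $\CP^2$ at very general points. Denote by $H$ the class of a line, by $e_l$ the exceptional curves, and by $W$ the Weyl group generated by permutations and quadratic transformations. We recall some classical facts \cite{Na,DO}.

Any $W$-translate of the basis $H,e_l$ comes from another presentation of $Y$ as a very general blow-up. With at least three points, the $(-1)$-curves are the translates of $e_1$. The translates of $H-e_1$ are called \emph{conic classes}, and they define conic bundles. The translates of $H$ are called \emph{nets}, and they are also base point free. There are no smooth rational curves of square $\leq-2$.

\begin{proof}[Proof of Theorem \ref{thm:nc}]
Fix three distinct classes $E^1,E^2,E^3$ of $(-1)$-curves. Using $W$, assume that $E^1=e_1$. It is an open condition on the points that these classes are represented by smooth curves with normal crossings. There are countably many triples, so it suffices to find one configuration of points with this property.

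Let $C$ be a smooth plane cubic with a flex as origin, and let $q_l\in C$ be linearly independent over $\ZZ$. For $s\in C$, let $Y_s$ be the blow-up at the points $q_l+s$. These surfaces form a smooth threefold over $C$, which contains the proper transform $\cC\cong C\times C$ of the cubics. For $\beta=dH-\sum m_le_l$, the sum in $C$ of the divisor $\beta|_C$ is
$$
\phi_s(\beta)=-\sum m_l(q_l+s).
$$
If $\beta\cdot K=0$, this equals $-\sum m_lq_l-3ds$. It is non-zero when $d=0$ and $\beta\neq0$. Hence
\begin{equation}\label{eqn:rank}
K^\perp\cap\ker\phi_s\ \text{ has rank at most $1$, for every $s$.}
\end{equation}
For very general $s$ this group is zero. Then every sequence of quadratic transformations can be performed, and each $E^a$ is a $(-1)$-curve on $Y_s$. These curves sweep out an irreducible surface $\cE^a$.

We claim that $\cE^a$ contains no fiber of $\cC\to C$. This is clear if $E^a$ is some $e_l$. Otherwise $E^a$ is contracted by a composition $\psi_s$ of quadratic transformations, each given by the conics through three points of a smooth cubic. The conics through \emph{any} divisor of degree $3$ on the cubic form a net, which cuts out a complete series of degree $3$. This net defines a birational map of the plane, which is linear if the divisor is collinear, and which maps the cubic isomorphically onto a cubic. Therefore $\psi_s$ extends holomorphically in $s$ across any value $s_0$. Near a general point of $C$, it is a local isomorphism for all $s$ close to $s_0$. So $\cE^a$ misses that point, which proves the claim. Since $E^a\cdot C=1$, it follows that $\cE^a\cap\cC$ is the graph of $s\mapsto\phi_s(E^a)$, with multiplicity one.

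The surface $\cE^1$ is the projectivization of $T\CP^2|_C$, and $\sigma=\cE^1\cap\cC$ is the section given by $TC$. Every curve in $\cE^1$ meets $\sigma$. Otherwise, its fiberwise barycenter would be a section of the affine bundle $\cE^1-\sigma$. This would give a retraction $T\CP^2|_C\to TC\cong\mathcal O_C$. That is impossible, because $\Omega^1_{\CP^2}|_C\subset\mathcal O_C(-1)^{3}$ has no sections.

For $a=2,3$, let $Z_a$ be the divisor cut out by $\cE^a$ on $\cE^1$. Its restriction to $\sigma$ is the scheme $\{s\,|\,\phi_s(E^a-E^1)=0\}$, which is empty, or finite and reduced. As every component of $Z_a$ meets $\sigma$, the divisor $Z_a$ is reduced. So $E^a$ is transverse to $E^1$ for general $s$. The same argument applies to any pair of $(-1)$-curves.

Suppose that the three curves have a common point for general $s$. Then $Z_2$ and $Z_3$ have a common component, which meets $\sigma$. By (\ref{eqn:rank}), the classes $E^2-E^1$ and $E^3-E^1$ are proportional. The line through the three classes then lies in the quadric $x^2=-1$, so $(E^2-E^1)^2=0$. But $(E^2-E^1)^2=-2-2E^1\cdot E^2<0$.
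\end{proof}

\section{The orbifold fundamental group}\label{sec:pi}

Let $Y'$ be a very general blow-up of the plane. Let $Y$ be its blow-up at three more very general points, with exceptional curves $e_1,e_2,e_3$. Let $E\subset Y$ be a $(-1)$-curve which meets each $e_l$ once, and let $U$ be a conic class of $Y'$ with $U\cdot E=1$. The image of $E$ in $Y'$ is a section of square $2$. Contracting the fiber components which miss it, we reach $\CP^1\times\CP^1$, since there are no curves of square $\leq-2$ among the smooth rational ones. Hence
$$
E=U+V-e_1-e_2-e_3
$$
for a second conic class $V$ of $Y'$. We call $U$ and $V$ the \emph{rulings} of $E$.

\begin{proposition}\label{prop:pi}
Let $Y'$ be a smooth orbifold whose isotropy curves are $(-1)$-curves, with $\pi_1^{\orb}(Y')=1$. Add finitely many $(-1)$-curves $E=U_E+V_E-e_1-e_2-e_3$, with multiplicities which make $Y$ a smooth orbifold. Assume that the new curves are divided into families, so that:
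\begin{enumerate}
\item the curves of a family are pairwise disjoint and have the same $U_E$, and there are no other coincidences among the rulings;
\item for each $E$ there is a $(-1)$-curve $G$ with $G\cdot U_E=0$ and $G\cdot E=1$, which is disjoint from the other curves in the family of $E$.
\end{enumerate}
Then $\pi_1^{\orb}(Y)=1$.
\end{proposition}

\begin{proof}
Let $Z$ be the isotropy locus of $Y$, and put $\Gamma=\pi_1^{\orb}(Y)$. Fix a family $\cF$, with common ruling $U$. We shall prove that the meridians of its curves are central in $\Gamma$. This suffices: the quotient by all the new meridians is $\pi_1^{\orb}(Y')=1$, so $\Gamma$ is abelian, and (\ref{eqn:H1}) is onto.

\medskip
\noindent\emph{Step 1. The three points collide.}
The topology of $(Y,Z)$ is the same for all triples of points in a Zariski open subset of $(Y')^3$. So we may use any very general triple.

Fix a very general $p\in Y'$, and represent each ruling by a map $Y'\to\CP^1$ vanishing at $p$. The fibers through $p$ become $(-1)$-curves when $p$ is blown up. By Theorem \ref{thm:nc}, they have distinct tangents at $p$. Away from $p$, they have normal crossings with each other and with the old isotropy curves.

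Let $u$ be the function representing $U$, and complete it to coordinates $(u,y)$ at $p$. Take the points $\eps a_1,\eps a_2,\eps a_3$, with $a_l\in\CC^2$ very general and $\eps$ small, outside a countable set. A new curve with rulings $f,g$, where $f$ represents $U_E$, has an equation
\begin{equation}\label{eqn:curve}
(f-\eps b)(g-\eps b')=\eps^2c,
\end{equation}
in which $b,b',c$ converge as $\eps\to0$. In the coordinates $(\xi,\eta)=(u,y)/\eps$, it converges to the smooth conic through $a_1,a_2,a_3$ with quadratic part $df\,dg$.

Two such conics from one family meet at the $a_l$ and at a point at infinity. They have no further intersection, so their asymptotes at that point differ. This means that the limits of $b$ within a family are distinct. Two conics from different families do not meet at infinity. After the $a_l$ are blown up, they meet once, transversally.

Choose $\rho$ larger than all $|\lim b|$ for curves in $\cF$, and a general $\xi_0$ with $|\xi_0|<\rho$. Then choose $R\gg\rho$ and $R'\gg R$, and finally take $\eps$ small. Let $\BB$ be the ball of radius $R'$ in the $(\xi,\eta)$-plane, blown up at the $a_l$. Let
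$$
\Delta=\{|\xi|\leq\rho,\ \eta=R\}\subset\BB,
$$
with base point $(\xi_0,R)$. This disc meets each curve of $\cF$ once, and misses the rest of $Z$. Write $P$ for the image of $\pi_1(\Delta-Z)$ in the group under consideration.

\medskip
\noindent\emph{Step 2. The group $\pi_1(\BB-Z)$ is generated by $P$ and its centralizer, and the meridians of the other families centralize $P$.}
This is a local form of the product theorem of Oka and Sakamoto \cite{OS}.

First replace $Z$ by the limit conics, and move the covectors $dg$ slightly into general position. The conics then have no triple points in the blown-up affine plane. For $R'$ large, $\BB$ carries the fundamental group of their affine complement.

Blow up also the common point at infinity of the conics of $\cF$. They become smooth fibers of a conic bundle $\psi$. The rest of the removed curve consists of the other conics, the line at infinity and the last exceptional curve. It has no vertical components, and it is transverse to these fibers.

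The image $N$ of the fundamental group of a general fiber is normal. It contains the meridians of the other conics, and it is centralized by the meridians of $\cF$. The quotient by $N$ is the fundamental group of $\CP^1-\psi(\cF)$, by \cite[Lemma 1.5]{N}. This quotient is generated by $P$, because for $R$ large $\psi$ maps $\Delta$ isomorphically onto a disc containing $\psi(\cF)$. So the assertion holds for the conics.

To pass to $Z$, interpolate linearly between the equations of these conics and the rescaled equations (\ref{eqn:curve}), with a complex parameter $|s|\leq2$. All the resulting curves are close to the limit conics. So in $\BB$ they are smooth and pairwise transverse, they are transverse to $\partial\BB$ and $\Delta$, and they are disjoint near both. Triple points occur on a proper analytic set of values of $s$. They occur neither for the conics nor, by Theorem \ref{thm:nc}, for $Z$. A path avoiding this finite set gives an isotopy between the two configurations which preserves $\Delta$.

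\medskip
\noindent\emph{Step 3. The group $\Gamma$ is generated by $P$ and its centralizer.}
Let $\Phi$ be the fiber $u=\eps\xi_0$. By Lemma \ref{lem:nori}(2), $\pi_1(\Phi-Z)$ maps onto $\Gamma$. The disc $|\eta|\leq R$ in $\Phi$ lies in $\BB$, so Step 2 takes care of it. Let $\Omega$ be the closure of its complement in $\Phi$. We show that $\pi_1(\Omega-Z)$ centralizes $P$.

Let $T$ be the tube $\{|u|\leq\rho\eps\}$ with the polydisc $\{|\xi|\leq\rho,\ |\eta|<R\}$ removed. The function $g$ of a curve of $\cF$ has degree one on the fiber $u=0$ and vanishes at $p$. So $|g|\geq\mathrm{const}\cdot R\eps$ on $T$. By (\ref{eqn:curve}), this curve meets $T$ in a sheet parallel to $\Omega$, on which $u/\eps=b+O(1/R)$. Away from $p$ the error is $O(\eps)$.

For a curve of another family, both $f$ and $g$ satisfy such a lower bound on the part of $T$ in a fixed neighbourhood of $p$. So that curve misses this part. Elsewhere, the remaining components of $Z$ meet $T$ only near the points where $u=0$ crosses an old isotropy curve or another fiber through $p$.

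At such a crossing, let $u'$ be the function which defines the second curve. In the coordinates $(u,u')/\eps$, the sheets of $\cF$ converge to distinct lines $u/\eps=\mathrm{const}$. The other branches of $Z$ converge to distinct lines $u'/\eps=\mathrm{const}$, again by (\ref{eqn:curve}). Therefore $T$ is homeomorphic to $\Omega\times\Delta$ in such a way that $Z\cap T$ is a finite union of horizontal and vertical slices. Thus $T-Z\cong(\Omega-Z)\times(\Delta-Z)$, and the two fundamental groups commute.

\medskip
\noindent\emph{Step 4. The subgroup $P$ is central.}
By Step 3, both $P$ and its centralizer $P'$ are normal in $\Gamma$. By Steps 2 and 3, $P'$ contains a meridian of every isotropy curve outside $\cF$ which meets $\Phi$. So $\Gamma/P'$ is a quotient of the group $\Gamma_0$ of the orbifold which keeps only $\cF$ and the isotropy curves contained in fibers of $U$. We prove that $\Gamma_0=1$.

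Take $E\in\cF$ and $G$ as in (2), and let $G+G'$ be the fiber containing $G$. A nearby fiber is cut into two discs by its vanishing circle $\nu$. The disc along $G$ meets $E$ and no other isotropy curve, so $\nu$ is a meridian of $E$. Near the node $G\cap G'$, we have $\nu^{\pm1}=\mu_G\mu_{G'}^{-1}$, with commuting meridians. The multiplicity of $G$ is coprime to those of $E$ and $G'$. Hence $\mu_G=1$, and $\nu^{\pm1}=\mu_{G'}$.

It follows that $\nu$ commutes with all loops in the disc along $G'$. These generate $\Gamma_0$, by Lemma \ref{lem:nori}(2). So the meridians of $\cF$ are central in $\Gamma_0$, and by the same lemma they generate it. Thus $\Gamma_0$ is abelian, and it is trivial because (\ref{eqn:H1}) is onto.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}

Let $Y_{10}$ be the blow-up of the plane at ten very general points. Let $L$ be the pull-back of the anticanonical class of the blow-up at the first eight. Then $L^2=1$, $K\cdot L=-1$, and $|2L|$ is base point free.

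The lattice $K^\perp$ of $Y_{10}$ is the even unimodular lattice of signature $(1,9)$. The group $W$ acts transitively on the vectors of square $2$ in its positive cone \cite[Chapter II]{CD}. Write $Y_{10}$ as a blow-up of $\CP^1\times\CP^1$, with rulings $U,V$ and exceptional curves $G_1,\dots,G_9$. Consider the integer solutions of
\begin{equation}\label{eqn:dioph}
a+b=n,\qquad\sum_{l=1}^9m_l=2n-1,\qquad\sum_{l=1}^9m_l^2=2ab-1,
\end{equation}
where $n>0$. For the class $\Lambda=bU+aV-\sum m_lG_l$, the vector $\Lambda-K$ lies in the positive cone of $K^\perp$ and has square $2$. The same holds for $L-K$. So $w\Lambda=L$ for some $w\in W$.

\begin{lemma}\label{lem:count}
There is $\kappa>0$ such that for all large $n$ and all $0\leq r<n$, the system (\ref{eqn:dioph}) has at least $\kappa n^{5/2}$ solutions with
$$
r=a-m_1,\qquad r=a,\qquad\text{or}\qquad r=n-m_1.
$$
\end{lemma}

\begin{proof}
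Given $a$ and $m_1$, put $\mu=(2n-1-m_1)/8$ and
$$
D=2a(n-a)-1-m_1^2-8\mu^2.
$$
Choose $m_2,\dots,m_5$ with $|m_l-\mu|<\sqrt{D/8}$ and $m_1+\dots+m_5$ even. Then (\ref{eqn:dioph}) prescribes the sum $S$ and the sum of squares $Q$ of $m_6,\dots,m_9$. Both are odd, and
$$
Q-\tfrac14S^2\geq D-2\sum_{l=2}^5(m_l-\mu)^2>0.
$$
Four such integers exist, by Cauchy's classical argument. Indeed, $4Q-S^2\equiv3\pmod8$ is a sum of three odd squares $x^2+y^2+z^2$. Choose signs so that $4\mid S+x+y+z$, and take the numbers $(S\pm x\pm y\pm z)/4$ with an even number of minus signs. So for large $D$ we obtain at least a constant times $D^2$ solutions.

Each condition on $r$ leaves one of $a,m_1$ free. Then $D$ is a quadratic polynomial in that variable, with leading coefficient in $[-4,-1]$. We compute its real maximum $D_0$.
\begin{itemize}
\item If $r\leq n/2$, take $m_1=a-r$. Then
$$
D_0=\tfrac1{25}(r+1)(10n+7r-3)-r^2-1\geq\tfrac1{25}(n-3)-1.
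$$
\item If $n/2<r\leq3n/5$, take $a=r$. Then
$$
D_0=2r(n-r)-\tfrac19(2n-1)^2-1\geq\tfrac8{225}n^2-1.
$$
\item If $r>3n/5$, take $m_1=n-r$, so that $1\leq m_1<2n/5$. Then
$$
D_0=\tfrac18(m_1+1)(4n-m_1-1)-m_1^2-1\geq\tfrac1{10}n-2.
$$
\end{itemize}
In each case $D\geq n/60$ for at least a constant times $\sqrt n$ values of the free variable.
\end{proof}

The stabilizer in $W$ of a conic class $U$ is finite, because $U-2K\in K^\perp$ has positive square. So a given conic class equals $wU$ or $wV$ for a bounded number of elements $w$. Go through the pairs $(n,r)$, $0\leq r<n$, in increasing order of $n$. Each has at most $n^2$ predecessors. By Lemma \ref{lem:count}, there is an absolute $n_0$ with the following property. For every pair with $n\geq n_0$, we can choose a solution $\Lambda$ and an element $w=w(n,r)$ with $w\Lambda=L$, so that all the classes $wU$, $wV$ are distinct.

Let $Y'$ be the blow-up of $Y_{10}$ at $2n_0$ very general points, with exceptional curves $e'_l$. Let $Y$ be the blow-up of $Y'$ at three more, with exceptional curves $e_1,e_2,e_3$. The pair $(Y,L)$ does not depend on $M$.

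Let $p$ be a prime with $t(p)=2$, and let $g_1\leq g_2$ be the two numbers $\frac12c(p^i)$. We now choose its curves. If $t(p)=1$, we take $g_1=g_2$ and keep only the curves for $g_1$.

\medskip
\noindent\emph{Case 1: $g_1+1\geq n_0$.}
Put $n=g_1+1$, and write $g_2+1=(\rho+1)n+r$ with $\rho\geq0$ and $0\leq r<n$. With $w=w(n,r)$, let
$$
E=wU+wV-e_1-e_2-e_3,\qquad F=E+e_3.
$$
Then $E$ is a $(-1)$-curve, $F$ is a conic class, and $L\cdot E=L\cdot F=n$. According to the three alternatives of Lemma \ref{lem:count}, let $E'$ be
$$
w(U-G_1),\qquad wU,\qquad\text{or}\qquad w(U+V-G_1)-e_1.
$$
Then $L\cdot E'=r$, $E\cdot E'=1$ and $E'\cdot e_3=0$. The class $E+E'$ is a conic class in the first alternative, and a net in the other two. So
$$
C=E+E'+\rho F
$$
is base point free, with $C\cdot E=0$, $C\cdot F=1$ and $L\cdot C=g_2+1$. Its general member is a section of $F$, hence a smooth rational curve. We use $E$ for $g_1$ and $C$ for $g_2$.

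\medskip
\noindent\emph{Case 2: $g_1+1<n_0$.}
Let $F$ and $F'$ be the pencils of lines through the first and second points of the plane. Then $L\cdot F=L\cdot F'=2$. The curves $F-e'_l$ are disjoint $(-1)$-curves, and each contributes $1$ to (\ref{eqn:goal}). We use the first $g_1$ of them for $g_1$. If $g_2\leq g_1+1$, we use $g_2$ others for $g_2$.

Otherwise, choose $\sigma\in\{F',H\}$ and $\rho$ with $\sigma^2+2\rho=g_2-1$, and put
$$
C=\sigma+\rho F-e'_1-\dots-e'_{g_1}.
$$
Then $C^2=g_2-g_1-1>0$, $C\cdot F=1$ and $L\cdot C=g_2+1$. By elementary transformations at the points $e'_l$, the class $C$ is a conic class or a net, plus a non-negative multiple of $F$. So it is base point free. Its general member is smooth, rational and disjoint from the curves used for $g_1$. We use it for $g_2$.

\medskip
For each class $C$ which occurs, we fix one general member and use it for all the primes concerned. By Theorem \ref{thm:nc} and Bertini's theorem, the union of all the chosen curves has normal crossings.

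It remains to compute $\pi_1^{\orb}(Y)$. With only the disjoint curves $F-e'_l$, the group is trivial, since they can be contracted. It stays trivial when we add the curves $E$, by Proposition \ref{prop:pi}. Here each curve is a family by itself, and $G=e_1$.

Each curve $C$ has positive square, or is the only chosen member of its conic class. So its meridian is central, by Lemma \ref{lem:nori}, and $\pi_1^{\orb}(Y)$ is abelian. For each prime, the class $F$ meets $C$ once and is orthogonal to the $(-1)$-curves of that prime. Hence (\ref{eqn:H1}) is onto, and $\pi_1^{\orb}(Y)=1$. Proposition \ref{prop:cover} gives the theorem, with $k_0=2b_2(Y)+5$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:all}}

We expand the numbers $\frac12c(p^i)$ simultaneously in a mixed radix, and realize the digits by fiber components of a tower of conic bundles. The radices are chosen so that all the digits are small.

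Put $\ell=\lcm(1,2,\dots,(4t)^t)$.

\begin{lemma}\label{lem:dirichlet}
For $x\in\ZZ^t$ and an integer $Q\geq1$, there is an integer $q\in[Q,\ell Q]$ such that $x=n+qx'$, with $n,x'\in\ZZ^t$ and $|n_j|\leq q/(4t)$ for all $j$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, there is $1\leq w\leq(4t)^t$ such that all coordinates of $wx/(\ell Q)$ lie within $1/(4t)$ of an integer. Take $q=\ell Q/w$.
\end{proof}

\subsection{The surface}
Put
$$
Q_0=\max\{\ell,\ 16t,\ \lceil\log_2\bc(M)\rceil+2\},\qquad N=Q_0^{\,2\cdot8^{(t+1)^2}},\qquad s=2N.
$$
A \emph{label} consists of an integer $q$ with $16\leq q\leq N$, called the radix, and a type, which is \emph{ordinary} or \emph{settling}. Let $Y$ be the blow-up of the plane at the following very general points:
\begin{itemize}
\item two points, with exceptional curves $e_a,e_b$;
\item for each $0\leq i<Q_0$ and each label, an ordered set of $2q+1$ points, the first three of which are called its \emph{triple};
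\item $s(s+1)/2$ further points, with exceptional curves $e'_l$.
\end{itemize}
The last points impose independent conditions on curves of degree $s-1$. So their ideal sheaf is $s$-regular, and $|sH-\sum e'_l|$ is base point free. Take
$$
L=2\Big(sH-\sum e'_l\Big).
$$
Then $L^2>0$, and the right hand side of (\ref{eqn:bound}) is less than $N^4$. This is at most $(1+\log_2\bc(M))^{C(t)}$ for a suitable $C(t)$.

Each $e'_l$ contributes $1$ to (\ref{eqn:goal}). All our other curves will be orthogonal to the $e'_l$. Such a curve of degree $d=H\cdot C$ contributes $2sd-1$.

\subsection{Towers of conic bundles}
A sequence of labels determines a \emph{tower}, as follows. At the start of step $i$, we have conic classes $F_{i-1},F_i$ with $F_{i-1}\cdot F_i=1$, of degrees $a_{i-1},a_i$. We also have a list of disjoint $(-1)$-curves orthogonal to both. These classes involve no points of the steps $\geq i$. One curve of the list, the \emph{carry}, has degree $a_{i-1}$. For $i\geq1$, some others are called \emph{reserve} curves, and their degrees add up to $a_i$.

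Initially $F_{-1}=H-e_a$ and $F_0=H-e_b$, and the list consists of the carry $H-e_a-e_b$. Step $0$ is always ordinary. A settling step of radix $q$ is allowed only if there are at most $q/2$ reserve curves.

To perform step $i$, form a set $S$ consisting of:
\begin{itemize}
\item the carry;
\item all the reserve curves, if the step is settling;
\item the exceptional curves of the first points attached to $i$ and its label, as many as needed to have $|S|=2q$ for an ordinary step, and $|S|=2q+2$ for a settling one.
\end{itemize}
Put
$$
F_{i+1}=F_{i-1}+\tfrac12|S|\,F_i-\sum_{G\in S}G.
$$
The new list consists of the curves $F_i-G$ for $G\in S$, and the old curves outside $S$. This is a de Jonqui\`eres transformation, namely the product of the reflections in $F_i-G-G'$ for a partition of $S$ into pairs. So $F_{i+1}$ is a conic class, $F_i\cdot F_{i+1}=1$, and the new list consists of disjoint $(-1)$-curves orthogonal to both. For either type of step,
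$$
a_{i+1}=qa_i.
$$

At least $3q/2+1$ new points are used. Each gives a curve $F_i-e$ of degree $a_i$. In order, we treat these curves as follows.
\begin{itemize}
\item The first three, which come from the triple, stay in the list unchanged for ever.
\item The next one is the new carry.
\item The next $q-1$ join the reserve. We take $q$ instead if $i=0$ or if the step is settling.
\item The remaining ones, at least $q/4$ in number, are called \emph{usable of level $i$}.
\end{itemize}
In a settling step, the old reserve is used up, and the curves $F_i-G$ with $G$ in the old reserve are also called usable of level $i$. In all cases the new reserve has total degree $a_{i+1}$. Usable curves are never modified again, so those of one tower are pairwise disjoint.

\begin{lemma}\label{lem:digits}
Let $v\in\ZZ^t$ with $0\leq v_j\leq\bc(M)$. There is a tower with at most $Q_0$ steps, and $t$ disjoint sets of its usable curves, such that the degrees in the $j$-th set add up to $v_j$.
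\end{lemma}

\begin{proof}
At the start of step $i$ we keep a threshold $Q$ and a vector $x\in\ZZ^t$. For each $j$, we keep a set $A_j$ of usable curves and a set $O_j$ of reserve curves, which we think of as owed. All these sets are disjoint, and
\begin{equation}\label{eqn:invariant}
v_j=\sum_{G\in A_j}\deg G-\sum_{G\in O_j}\deg G+a_ix_j,\qquad x_j\geq|O_j|.
\end{equation}
Initially $Q=Q_0$, $x=v$, and the sets are empty. We stop when $x=0$, and then the $A_j$ are the required sets. All the radices used with threshold $Q$ will lie in $[Q,Q^2]$. Hence during the first $Q_0$ steps there are at most $Q_0Q^2\leq Q^3$ reserve curves.

If $i\geq1$ and every non-zero $x_j$ is at least $Q^6$, step $i$ is ordinary and $Q$ is unchanged.

If $i\geq1$ and some $x_j$ satisfies $0<x_j<Q^6$, step $i$ is settling. For every $j$, put the curves $F_i-G$, $G\in O_j$, into $A_j$, subtract $|O_j|$ from $x_j$, and empty $O_j$. This preserves (\ref{eqn:invariant}).

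In that case, and also for $i=0$, we raise the threshold. The intervals $(\bar Q^{7/8},\bar Q^7]$, for $\bar Q=Q^{8^r}$ and $1\leq r\leq t+1$, are disjoint. Choose one which contains no $x_j$, and replace $Q$ by this $\bar Q$. Since $\bar Q\geq2Q^3$, the settling step is allowed.

In all cases, now take $q\in[Q,Q^2]$ and $x=n+qx'$ from Lemma \ref{lem:dirichlet}, and perform the step with radix $q$. If $n_j>0$, put $n_j$ new usable curves of degree $a_i$ into $A_j$. If $n_j<0$, put $|n_j|$ new reserve curves into $O_j$. There are enough curves, since $\sum|n_j|\leq q/4$. Replace $x$ by $x'$.

The equality in (\ref{eqn:invariant}) is preserved. For the inequality, note that each $x_j$ was of one of two kinds.
\begin{itemize}
\item $x_j\leq Q^{7/8}$ and $O_j$ is empty. If $x_j\neq0$, the threshold has just been raised, so $x_j\leq q/(4t)$. Thus in any case $n_j=x_j\geq0$ and $x'_j=0$.
\item $x_j\geq Q^6$. Then $x'_j\geq Q^4-1\geq Q^3\geq|O_j|$.
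\end{itemize}
Each step at least halves every $x_j$, so there are at most $Q_0$ steps. Each settling step makes some non-zero $x_j$ vanish permanently. So the threshold is raised at most $t+1$ times, and all the radices are at most $N$.
\end{proof}

\subsection{The orbifold}
For a prime $p$, let $g_1,\dots,g_t$ be the non-zero numbers $\frac12c(p^i)$, completed by zeros. Apply Lemma \ref{lem:digits} to $v_j=\lfloor g_j/2s\rfloor$. The set $A_j$ contributes $2sv_j-|A_j|\leq g_j$ to (\ref{eqn:goal}). A tower has at most $Q_0(2N+2)\leq N^2$ usable curves. So the total deficit over all $j$ is at most $2st+N^2\leq s(s+1)/2$. We make it up by distributing some of the curves $e'_l$ among the sets.

Do this for all primes. The chosen curves are $(-1)$-curves of $Y$, so they have normal crossings by Theorem \ref{thm:nc}. To prove that $\pi_1^{\orb}(Y)=1$, we add them in stages.

The curves $e'_l$ and the curves of level $0$ of all the towers are pairwise disjoint. With these alone the group is trivial. Next, for $i=1,2,\dots$ and for each label $\lambda$ in turn, add the curves of level $i$ from the towers whose step $i-1$ has label $\lambda$. Let $e_1,e_2,e_3$ come from the triple attached to $i-1$ and $\lambda$. The curves added earlier do not involve this triple, so they come from the surface $Y'$ obtained by contracting it.

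A curve added now has the form $E=F_i-G$, where $G$ is a reserve curve or the exceptional curve of a point of step $i$. It meets each $e_l$ once, and $E\cdot F_{i-1}=1$. So its rulings are
$$
U_E=F_{i-1},\qquad V_E=F_i-G-F_{i-1}+e_1+e_2+e_3.
$$
Divide these curves into families according to the labels of the steps $0,\dots,i-2$. Within a family, the classes $F_{i-1},F_i$ are fixed and the curves $G$ are disjoint. Therefore the curves $E$ are disjoint, the $V_E$ are distinct, and $G$ satisfies condition (2) of Proposition \ref{prop:pi}.

To check condition (1), we show that each ruling $\Theta\in\{U_E,V_E\}$ determines the family. Let $j\leq i-2$. If $e$ is attached to step $j$ with a label other than that of the tower, then $\Theta\cdot e=0$. Now let $e$ belong to the triple used by the tower at step $j$. The curve $F_j-e$ is still in the list at step $i$. So it is orthogonal to $F_{i-1}$, $F_i$, $G$ and the $e_l$, and hence $\Theta\cdot e=\Theta\cdot F_j$. We have $\Theta\neq F_j$, since
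$$
\deg U_E=a_{i-1}>a_j,\qquad\deg V_E\geq a_i-2a_{i-1}>a_j.
$$
Distinct conic classes have positive intersection, so $\Theta\cdot e>0$. Thus $\Theta$ determines the label of step $j$, as claimed.

By Proposition \ref{prop:pi}, the orbifold fundamental group stays trivial at every stage. Proposition \ref{prop:cover} now gives a semi-regular Sasakian structure on $M$ whenever $b_2(M)\geq N^4$. \hfill$\Box$

\end{document}
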